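\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\rK}{\widetilde{K}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\id}{id}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Kirchberg algebras of twisted minimal homeomorphisms]{Kirchberg algebras associated to minimal homeomorphisms twisted by vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which Kirchberg algebras are Cuntz--Pimsner algebras of minimal homeomorphisms of connected finite dimensional spaces twisted by vector bundles. A unital Kirchberg algebra satisfying the UCT arises from a bundle of rank $r\geq 2$ if and only if it absorbs the UHF algebra $M_{r^\infty}$ and embeds unitally into the Cuntz algebra $\mathcal{O}_r$. The base space can then be chosen of dimension at most three.

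Over closed manifolds there is a further obstruction: the two $K$-groups must be finite and of the same order. In rank two we prove a converse, by showing that every pair of abelian groups of the same odd order occurs. For this we show that a periodic diffeomorphism of a closed connected manifold of dimension at least three is homotopic to a minimal homeomorphism whenever it commutes with a smooth circle action without fixed points.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A classification theorem for a family of $\mathrm{C}^*$-algebras tells us when two of its members are isomorphic. To know which algebras the family contains, one also needs the range of the invariant. When the algebras come from topological dynamics this is a separate problem, since it asks for minimal systems with prescribed algebraic topology.

Here we consider the family $\mathcal{C}$ studied by Adamo, Archey, Forough, Georgescu, Jeong, Strung and Viola in \cite{AAFGJSV}. Its members are the Cuntz--Pimsner algebras $\OO(\Gamma(\V,\alpha))$, where $\alpha$ is a minimal homeomorphism of an infinite, finite dimensional compact metric space $X$ and $\V$ is a vector bundle over $X$. They proved that these algebras are classified by the Elliott invariant, with line bundles giving stably finite algebras and all other bundles giving Kirchberg algebras. They also asked how much of the Elliott invariant can be reached by dynamical constructions of this kind. The classification has since been extended by Kettner to partial homeomorphisms \cite{Kettner}, and by Forough, Jeong and Strung to line bundles over systems with the small boundary property \cite{FJS}.

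For the trivial line bundle, the range problem was investigated by Deeley, Putnam and Strung \cite{DPS1,DPS2,DPS3}. Among other things, they found the possible $K$-groups of $C(X)\rtimes\Z$ when $K^*(X)$ is finitely generated. Their spaces are not manifolds, and they stress that the Lefschetz theorem makes manifolds much more restrictive. On the purely infinite side, Katsura showed that Cuntz--Pimsner algebras over commutative $\mathrm{C}^*$-algebras realise every pair of countable abelian groups if one allows general topological graphs \cite{Katsura}. Minimal homeomorphisms also enter the groupoid models for Kirchberg algebras of Evington and Sibbel \cite{ES}. For $\alpha=\id$, the algebras $\OO(\Gamma(\V,\alpha))$ were classified by Dadarlat \cite{Dadarlat}.

In this paper we solve the range problem for the purely infinite members of $\mathcal{C}$ with connected base, one rank at a time. In contrast to Katsura's theorem, there are obstructions. The algebra of a bundle of rank $r\ge 2$ absorbs $M_{r^\infty}$, and it embeds unitally into $\OO_r$. We show that every unital Kirchberg algebra which satisfies the Universal Coefficient Theorem (UCT) and has these two properties occurs. In particular, bundles of rank two produce exactly the unital UCT Kirchberg algebras which absorb the CAR algebra, while no bundle produces $\OO_\infty$.

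We then ask what happens when $X$ is a closed manifold. The Lefschetz theorem forces $K_0$ and $K_1$ to be finite groups of the same order. In rank two this order is odd, and we prove that there is no other restriction on the two groups. This determines, up to stable isomorphism, all algebras in $\mathcal{C}$ which come from rank two bundles over closed manifolds.

The manifolds we use carry circle actions with many exceptional orbits, and these orbits create the required torsion. The theorem of Fathi and Herman \cite{FH} allows exceptional orbits, but gives maps homotopic to the identity, for which a rank two bundle always produces $\OO_2$. Its extension \cite[Theorem 3.1]{DPS2} gives maps homotopic to a periodic diffeomorphism $\beta$, but requires the circle to act freely modulo $\beta$. We remove this freeness assumption, at the price of obtaining homeomorphisms rather than diffeomorphisms.

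These results do not settle the range problem for all of $\mathcal{C}$. We prove nothing about line bundles. Over disconnected spaces our answer is complete only when the rank is even at some point. Over manifolds we do not prescribe the class of the unit, and we leave open which groups of even order occur.

\subsection*{Summary of the paper}
Section~\ref{sec.prelim} fixes notation and records the results that we quote. In Section~\ref{sec.obs} we derive the three obstructions, \textbf{Propositions \ref{prop.div}, \ref{prop.Or} and \ref{prop.Lef}}. In Section~\ref{sec.conn} we blow up an orbit of a minimal system and obtain the range over connected spaces, \textbf{Theorem~\ref{thm.conn}}.

Section~\ref{sec.min} is purely dynamical and contains the existence result for minimal homeomorphisms, \textbf{Theorem~\ref{thm.min}}. In Section~\ref{sec.mfd} we construct the manifolds to which it is applied and determine the range in rank two, \textbf{Theorem~\ref{thm.mfd}}. Section~\ref{sec.app} gives some examples.

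\section{Preliminaries}\label{sec.prelim}

\subsection{Kirchberg algebras}
A \emph{Kirchberg algebra} is a separable, nuclear, simple, purely infinite $\mathrm{C}^*$-algebra. We use the Kirchberg--Phillips theorem in the following form, see \cite{Phillips} and \cite[Chapter 8]{Rordam}.

\begin{theorem}\label{thm.KP}
Unital UCT Kirchberg algebras are classified up to isomorphism by $(K_0,[1],K_1)$, and up to stable isomorphism by $(K_0,K_1)$. Every graded homomorphism between their $K$-groups which preserves $[1]$ is induced by a unital embedding.
\end{theorem}

Let $A$ be such an algebra and let $r\geq 2$. It follows that $A\cong A\otimes M_{r^\infty}$ if and only if multiplication by $r$ is invertible on $K_*(A)$. It also follows that $A$ embeds unitally into $\OO_r$ if and only if some homomorphism $K_0(A)\to\Z/(r-1)$ sends $[1]$ to $1$.

\subsection{Homeomorphisms twisted by vector bundles}
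Throughout, $X$ is an infinite compact metric space of finite covering dimension and $\alpha$ is a minimal homeomorphism of $X$. Thus $\alpha$ has no periodic points. We let $\V$ be a Hermitian vector bundle over $X$ with non-zero fibres. The $\mathrm{C}^*$-correspondence $\Gamma(\V,\alpha)$ is the right Hilbert $C(X)$-module of sections of $\V$, with left action $f\xi=\xi\,(f\circ\alpha)$.

\begin{theorem}[{\cite[Corollary 3.11 and Section 5]{AAFGJSV}}]\label{thm.source}
If $\V$ is not a line bundle, then $\OO(\Gamma(\V,\alpha))$ is a unital UCT Kirchberg algebra.
\end{theorem}

Write $K^*(X)=K_*(C(X))$. We denote by $\rK^0(X)$ the ideal of classes of rank zero, and put $\rK^1(X)=K^1(X)$. For any bundle $\mathscr{W}$ we have
\[
\Gamma(\mathscr{W})\otimes_{C(X)}\Gamma(\V,\alpha)\cong\Gamma(\alpha^*\mathscr{W}\otimes\V).
\]
Hence the correspondence acts on $K^*(X)$ by
\[
\Phi(\xi)=[\V]\cdot\alpha^*\xi .
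\]
For $A=\OO(\Gamma(\V,\alpha))$ and $j\in\Z/2$, Pimsner's theorem \cite[Theorem 4.9]{Pimsner} gives an exact sequence
\begin{equation}\label{eq.P}
0\to\coker\big(1-\Phi|_{K^j(X)}\big)\to K_j(A)\to\ker\big(1-\Phi|_{K^{j+1}(X)}\big)\to 0,
\end{equation}
whose first map is induced by the inclusion $C(X)\subset A$. For separable $B$ the same theorem gives an exact sequence
\begin{equation}\label{eq.PKK}
KK(A,B)\longrightarrow KK(C(X),B)\xrightarrow{\,1-[\Gamma(\V,\alpha)]\otimes\,\cdot\;}KK(C(X),B).
\end{equation}

The next observation will be used several times.

\begin{lemma}\label{lem.snake}
Let $G$ and $G'$ be abelian groups, each equipped with an endomorphism $\Phi$, and let $f\colon G\to G'$ be a homomorphism with $f\Phi=\Phi f$. If $1-\Phi$ is bijective on $\ker f$ and on $\coker f$, then $f$ induces isomorphisms on the kernels and on the cokernels of $1-\Phi$.
\end{lemma}

\begin{proof}
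Apply the snake lemma to $0\to\ker f\to G\to f(G)\to0$ and to $0\to f(G)\to G'\to\coker f\to 0$.
\end{proof}

\section{Obstructions in \texorpdfstring{$K$}{K}-theory}\label{sec.obs}

In this section $\V$ is not a line bundle and $A=\OO(\Gamma(\V,\alpha))$. Put
\[
\V_n=\V\otimes\alpha^*\V\otimes\dots\otimes(\alpha^{n-1})^*\V,
\]
so that $\Phi^n(\xi)=[\V_n]\cdot(\alpha^n)^*\xi$.

\begin{proposition}\label{prop.div}
If a prime $p$ divides the rank of $\V$ at some point, then multiplication by $p$ is invertible on $K_*(A)$.
\end{proposition}

\begin{proof}
Let $d=\dim X$. We first recall why $\rK^0(X)^{d+1}=0$. Given $\xi_0,\dots,\xi_d\in\rK^0(X)$, cover $X$ by closed sets $F_0,\dots,F_d$, each a finite disjoint union of closed sets so small that all the $\xi_i$ vanish on them. Then $\xi_i$ lifts to $K^0(X,F_i)$, so the product lifts to $K^0(X,X)=0$.

The set on which $p$ divides the rank of $\V$ is open and non-empty. By minimality there is $n$ such that $p$ divides the rank of $\V_n$ everywhere. Then $[\V_n]\in pK^0(X)+\rK^0(X)$, and therefore $[\V_{n(d+1)}]\in pK^0(X)$. So $\Phi$ is nilpotent on both the kernel and the cokernel of multiplication by $p$ on $K^*(X)$. By Lemma~\ref{lem.snake}, multiplication by $p$ is invertible on the outer terms of \eqref{eq.P}, and hence on the middle term.
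\end{proof}

\begin{proposition}\label{prop.Or}
If $X$ is connected and $\V$ has rank $r$, then $A$ embeds unitally into $\OO_r$.
\end{proposition}

\begin{proof}
For $x\in X$, let $e_x\in KK(C(X),\OO_r)$ be the class of $f\mapsto f(x)1$. We claim that $e_x$ does not depend on $x$. Write $X$ as an inverse limit of connected finite polyhedra $X_n$. The groups $KK^*(C(X_n),\OO_r)$ are finite, so the $\varprojlim^1$ term in the Milnor sequence \cite[Section 21.5]{Blackadar} vanishes. Thus
\[
KK(C(X),\OO_r)\cong\varprojlim KK(C(X_n),\OO_r).
\]
Since each $X_n$ is path connected, the claim follows. Denote the common class by $e$.

We have $[\Gamma(\V,\alpha)]\otimes e_x=r\,e_{\alpha(x)}$. Moreover $(r-1)e=0$, because $(r-1)[1]=0$ in $K_0(\OO_r)$. By \eqref{eq.PKK}, $e$ extends to a class in $KK(A,\OO_r)$. The induced map $K_0(A)\to\Z/(r-1)$ sends $[1]$ to $1$.
\end{proof}

\begin{proposition}\label{prop.Lef}
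If $X$ is a closed manifold, then $K_0(A)$ and $K_1(A)$ are finite groups of the same order.
\end{proposition}

\begin{proof}
The groups are finitely generated by \eqref{eq.P}, and some prime is invertible on them by Proposition~\ref{prop.div}. Hence they are finite, and $1-\Phi$ is invertible on $K^*(X)\otimes\mathbb{Q}$.

Let $\Phi_j$ be the operator induced on $K^j(X)\otimes\mathbb{Q}$. Under the Chern character, $\Phi^n$ is triangular with respect to cohomological degree, with diagonal part $\operatorname{rank}(\V_n)\cdot(\alpha^n)^*$. So $\operatorname{tr}\Phi_0^n-\operatorname{tr}\Phi_1^n$ is a linear combination of the Lefschetz numbers of $\alpha^n$ on the components of $X$ which it preserves. These numbers vanish, as $\alpha^n$ has no fixed points. Since this holds for every $n\geq1$, the operators $\Phi_0$ and $\Phi_1$ have the same non-zero eigenvalues, with multiplicity. In particular $\det(1-\Phi_0)=\det(1-\Phi_1)$.

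A rationally invertible endomorphism $\psi$ of a finitely generated abelian group satisfies $|\coker\psi|/|\ker\psi|=|\det\psi|$. By \eqref{eq.P},
\[
\frac{|K_0(A)|}{|K_1(A)|}=\frac{|\det(1-\Phi_0)|}{|\det(1-\Phi_1)|}=1. \qedhere
\]
\end{proof}

\section{The range of the invariant when \texorpdfstring{$X$}{X} is connected}\label{sec.conn}

A \emph{continuum} is a non-empty compact connected metric space. Our starting point is the following theorem of Deeley, Putnam and Strung.

\begin{theorem}[{\cite{DPS1}, see also \cite[Section 1.2]{DPS2}}]\label{thm.Z}
There is an infinite continuum $Z$ with $\dim Z\leq 3$ and $\rK^*(Z)=0$ which admits a minimal homeomorphism $\zeta$.
\end{theorem}

We will replace each point of one orbit of $\zeta$ by a copy of a given continuum. The technique is classical, and underlies the nonhomogeneous minimal sets in \cite{GH}. What matters here is its effect on $K$-theory.

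\begin{proposition}\label{prop.blowup}
Let $W$ be a continuum with $\dim W\leq3$. There are an infinite continuum $X$ with $\dim X\leq 3$, a minimal homeomorphism $\alpha$ of $X$, and an embedding $\iota\colon W\to X$ such that
\[
\rK^*(X)\to\bigoplus_{n\in\Z}\rK^*(W),\qquad \xi\mapsto\big(\iota^*(\alpha^n)^*\xi\big)_{n\in\Z},
\]
is a well-defined isomorphism.
\end{proposition}

\begin{proof}
Embed $W$ in a cube $Q$. Choose a continuous path $\gamma\colon(0,\infty)\to Q$ whose set of limit points at $0$ is $W$. For instance, on $[\frac1{n+1},\frac1n]$ let $\gamma$ run through a polygonal loop, based at a fixed point of $W$, whose vertices form a $\frac1n$-dense $\frac1n$-chain in $W$.

Fix $z_0\in Z$ and put $z_n=\zeta^n(z_0)$. Define $g(z)=\gamma(d(z,z_0))$ for $z\neq z_0$. Since $Z$ is connected, $d(\cdot,z_0)$ takes all small positive values, so the set of limit points of $g$ at $z_0$ is $W$. The set $Z'=Z\setminus\{z_n\mid n\in\Z\}$ is dense by Baire's theorem. Let
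\[
X=\overline{\big\{\big(z,(g(\zeta^{-n}z))_{n\in\Z}\big)\;\big|\; z\in Z'\big\}}\subset Z\times Q^{\Z},
\]
and let $\alpha(z,(y_n)_n)=(\zeta(z),(y_{n-1})_n)$.

The projection $X\to Z$ is a factor map whose fibres over $Z'$ are singletons. In the fibre over $z_n$, the $n$th coordinate ranges over $W$ and the other coordinates are determined. Let $\iota$ identify $W$ with the fibre over $z_0$. Then $\alpha^n\circ\iota$ identifies $W$ with the fibre over $z_n$.

Since $Z$ and all the fibres are connected, so is $X$. A non-empty closed invariant subset of $X$ maps onto $Z$. It therefore contains all the singleton fibres, which are dense. Thus $\alpha$ is minimal.

For a non-empty finite set $F\subset\Z$, let $X_F$ be the image of $X$ in $Z\times Q^F$, so that $X=\varprojlim X_F$. The map $X_F\to Z$ collapses one copy of $W$ to $z_n$ for each $n\in F$, and is a homeomorphism elsewhere. The countable sum theorem gives $\dim X_F\leq3$, and hence $\dim X\leq 3$.

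Furthermore, $C(Z)$ is the pullback of $C(X_F)$ and $C(F)$ over $C(W\times F)$. As $K^*(Z)=\Z[1]$, the Mayer--Vietoris sequence reduces to
\[
0\to\Z\to K^*(X_F)\oplus\Z^F\to K^*(W)^F\to0 .
\]
Ranks give the exact sequence $0\to\Z\to\Z\oplus\Z^F\to\Z^F\to0$. So restriction is an isomorphism $\rK^*(X_F)\cong\rK^*(W)^F$. A reduced class pulled back from $X_F$ vanishes on the fibre over $z_n$ for $n\notin F$. The result now follows from continuity of $K$-theory.
\end{proof}

The next lemma is a standard construction, which we include for the dimension bound.

\begin{lemma}\label{lem.W}
For countable abelian groups $G_0$ and $G_1$, there is a continuum $W$ with $\dim W\leq 3$ and $\rK^j(W)\cong G_j$ for $j=0,1$.
\end{lemma}

\begin{proof}
Let $G$ be a countable abelian group and let $k\geq1$. Write $G$ as the cokernel of an injective endomorphism $e_j\mapsto\sum_i a_{ij}e_i$ of $\bigoplus_{\mathbb{N}}\Z$. The one-point compactification $H$ of $\mathbb{N}\times\R^k$ has $\rK^k(H)=\bigoplus_{\mathbb{N}}\Z$ and $\rK^{k+1}(H)=0$.

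For all $i$ and $j$, choose $|a_{ij}|$ open balls in $\{i\}\times\R^k$, with all the chosen balls pairwise disjoint. Map each of them onto $\{j\}\times\R^k$ by a homeomorphism of degree $\operatorname{sign}(a_{ij})$. For each $j$ only finitely many balls are used. So sending all other points to infinity defines a continuous map $H\to H$, and it induces the given endomorphism. Its mapping cone is a continuum of dimension at most $k+1$, with $\rK^{k+1}\cong G$ and $\rK^k=0$.

Let $W$ be the wedge of the continua obtained from $(G,k)=(G_0,1)$ and $(G,k)=(G_1,2)$.
\end{proof}

\begin{theorem}\label{thm.conn}
Let $r\geq2$ and let $A$ be a unital $\mathrm{C}^*$-algebra. The following are equivalent.
\begin{enumerate}
\item $A\cong\OO(\Gamma(\V,\alpha))$ for a minimal homeomorphism $\alpha$ of an infinite, finite dimensional continuum $X$ and a vector bundle $\V$ of rank $r$ over $X$.
\item The same holds with $\dim X\leq3$.
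\item $A$ is a UCT Kirchberg algebra, $A\cong A\otimes M_{r^\infty}$, and $A$ embeds unitally into $\OO_r$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (2) implies (1). That (1) implies (3) follows from Theorem~\ref{thm.source} and Propositions \ref{prop.div} and \ref{prop.Or}.

Assume (3). Put $u=[1_A]$, and choose $\pi\colon K_0(A)\to\Z/(r-1)$ with $\pi(u)=1$. Let $G_0=\ker\pi$ and $G_1=K_1(A)$. Multiplication by $r$ is invertible on both groups. Take $W$ from Lemma~\ref{lem.W} and then $(X,\alpha)$ from Proposition~\ref{prop.blowup}. We write elements of $\rK^j(X)$ as finitely supported sequences $(\xi_n)_n$ in $G_j$.

Let $\nu\in\rK^0(X)$ be given by $\nu_0=-(r-1)u\in G_0$ and $\nu_n=0$ for $n\ne0$. Since $\dim X\leq3$, every non-zero bundle over $X$ is the sum of a line bundle and a trivial bundle. (For polyhedra see \cite[Chapter 9]{Husemoller}; the general case follows by passing to an inverse limit.) So $\nu=[\mathscr{L}]-1$ for a line bundle $\mathscr{L}$. Let $\V=\mathscr{L}\oplus\C^{r-1}$. For $\xi\in\rK^*(X)$ we have
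\[
(\Phi\xi)_n=(r+\nu_n)\,\xi_{n+1}.
\]
As $\nu_n$ is nilpotent, multiplication by $r+\nu_n$ is an automorphism of $\rK^*(W)$. Thus $\Phi$ is a bilateral shift with invertible weights. It follows that $1-\Phi$ is injective on $\rK^j(X)$, and that the summand $G_j$ with index $0$ maps isomorphically onto the cokernel.

Finally, $(1-\Phi)(1)=-(r-1)-\nu$ has non-zero rank. So $1-\Phi$ is injective on all of $K^*(X)$. For $B=\OO(\Gamma(\V,\alpha))$, the sequence \eqref{eq.P} gives $K_1(B)\cong G_1$ and
\[
K_0(B)\cong(\Z\oplus G_0)\big/\,\Z\cdot\big(r-1,\,-(r-1)u\big),
\]
with $[1_B]$ represented by $(1,0)$. The map $(k,g)\mapsto ku+g$ induces an isomorphism from this group onto $K_0(A)$, and it sends $[1_B]$ to $u$. By Theorems \ref{thm.source} and \ref{thm.KP}, $B\cong A$.
\end{proof}

For $r=2$ the embedding condition is automatic. Since Proposition~\ref{prop.div} does not require connectedness, we get the following.

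\begin{corollary}\label{cor.CAR}
The algebras in $\mathcal{C}$ which come from a bundle having even rank at some point are exactly the unital UCT Kirchberg algebras absorbing $M_{2^\infty}$. Each of them comes from a bundle of rank two over a continuum of dimension at most three.
\end{corollary}

\section{Minimal homeomorphisms homotopic to periodic maps}\label{sec.min}

\begin{theorem}\label{thm.min}
Let $M$ be a closed connected smooth manifold with $\dim M\geq3$, equipped with a smooth action of the circle $\T$ such that no point is fixed by all of $\T$. Let $\beta$ be a diffeomorphism of finite order which commutes with the action. Then $\beta$ is homotopic to a minimal homeomorphism.
\end{theorem}

The proof is a Baire category argument in the closure of a conjugacy class, as in \cite{FH}. However, the conjugating maps will not commute with a periodic approximation. Instead they vary slowly along orbits, an idea used for skew products by Glasner and Weiss \cite{GW}. Related uses of isotopies in approximation by conjugation appear in \cite{Liu} for the torus and in \cite{Ulam} for spheres.

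Write $R_t$ for the action of $e^{2\pi it}$. Fix an irrational number $\theta$ and let $F=R_\theta\circ\beta$. Some power of $F$ is $R_{\theta'}$ with $\theta'$ irrational. So $F$ has no periodic points, and the closure of the $F$-orbit of a point contains its $\T$-orbit. By averaging, choose a Riemannian metric for which $F$ is an isometry and $\diam M\leq 1$.

We first choose disjoint cross sections, by an argument familiar from \cite{Wilson}.

\begin{lemma}\label{lem.discs}
For $n\geq1$ and $\delta>0$, there are smooth closed balls $D_1,\dots,D_m\subset M$ of diameter less than $\delta$, and a compact set $K\subset\bigcup_j\operatorname{int}D_j$, such that
\begin{enumerate}
\item the sets $F^i(D_j)$, for $|i|\leq n$ and $1\leq j\leq m$, are pairwise disjoint;
\item $K$ meets every $\T$-orbit.
\end{enumerate}
\end{lemma}

\begin{proof}
The flow $(R_t)$ has no stationary points. So we can choose finitely many flow boxes
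\[
O_a=\{R_t(y)\mid |t|<\eta_a,\ y\in\Sigma_a\}\cong(-\eta_a,\eta_a)\times\Sigma_a,
\]
where $\Sigma_a$ is an open transverse disc, together with compact sets $\Sigma_a'\subset\Sigma_a$ whose union meets every $\T$-orbit. We take the boxes so small that $\diam O_a<\delta$ and $O_a\cap F^i(O_a)=\emptyset$ for $0<|i|\leq2n$.

Suppose that we have a finite family of closed transverse discs which has the disjointness property in (1) and meets the $\T$-orbit of every point of $\Sigma'_1\cup\dots\cup\Sigma'_{a-1}$. Let $E$ be the union of their images under $F^i$ for $|i|\leq 2n$. Since $F$ commutes with the flow, $E$ is a finite union of compact transverse discs. Hence it meets each $\T$-orbit in a finite set.

For every $y\in\Sigma_a'$ there are therefore a time $t\in(-\eta_a,\eta_a)$ and a closed round disc $\Delta\subset\Sigma_a$ centred at $y$ such that $R_t(\Delta)\cap E=\emptyset$. Finitely many of the discs $\Delta$ cover $\Sigma_a'$. After a small change, the corresponding times are distinct. Adding these discs $R_t(\Delta)$ to the family preserves the disjointness property.

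When all the boxes have been treated, let $K$ be the union of the discs. Enclose each disc in the interior of a slightly larger thin ellipsoid in its flow box.
\end{proof}

\begin{lemma}\label{lem.conj}
Let $U\subset M$ be a non-empty connected open set and let $0<\delta<\diam U$. There is a homeomorphism $h$ of $M$ such that every orbit of $hFh^{-1}$ meets $U$ and
\[
d\big(hF(x),Fh(x)\big)\leq 7\delta\qquad\text{for all }x\in M.
\]
\end{lemma}

\begin{proof}
Fix $n\geq1/\delta$, and apply Lemma~\ref{lem.discs} with $2n$ in place of $n$. The balls $F^i(D_k)$, $|i|\leq2n$, are disjoint and have diameter less than $\delta$. Since $U$ is connected, some point $u\in U$ lies in none of them.

We claim that there are smooth embedded arcs $\gamma_j\colon[0,1]\to M$, with $\gamma_j(0)\in\operatorname{int}D_j$ and $\gamma_j(1)\in U$, such that
\begin{enumerate}
\item[(a)] $d(\gamma_j(s),\gamma_j(t))\leq|s-t|+4\delta$ for all $s,t\in[0,1]$;
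\item[(b)] the sets $F^i\big(D_j\cup\gamma_j([0,1])\big)$, for $|i|\leq n$ and $1\leq j\leq m$, are pairwise disjoint.
\end{enumerate}

Start with a minimising geodesic, of constant speed, from a point of $\operatorname{int}D_j$ to $u$. Enlarge the balls $F^i(D_k)$, for $|i|\leq2n$ and $(i,k)\neq(0,j)$, to disjoint balls of diameter less than $\delta$ which miss its endpoints. Perturb the geodesic off their centres, and then push it radially onto their boundaries. The resulting path avoids the original balls and stays at distance less than $2\delta$ from the geodesic.

These conditions, and those on the endpoints, survive small perturbations. Since $\dim M\geq3$, the multijet transversality theorem provides a perturbation $\gamma=\bigsqcup_j\gamma_j$ which is a smooth embedding and satisfies $\gamma(s)\neq F^i(\gamma(t))$ for all distinct parameters $s,t$ and all $|i|\leq 2n$. For $s=t$ and $i\neq0$ the same holds because $F$ has no periodic points. This proves the claim.

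By (b), there is an open set $B$ containing all the $D_j$ and all the arcs such that the sets $F^i(B)$, $|i|\leq n$, are pairwise disjoint. Choose disjoint tubular neighbourhoods of the arcs inside $B$, with coordinates $(s,w)$ in which $\gamma_j(s)=(s,0)$. Make them so small that $(s,w)$ lies within $\delta$ of $\gamma_j(\bar s)$, where $\bar s$ is the point of $[0,1]$ nearest to $s$. Let $\psi$ be a smooth function with compact support in the tubes, with $0\le\psi\le1$ and $\psi=1$ on the arcs. The flow $(\varphi_t)$ of $\psi\,\partial/\partial s$ satisfies $\varphi_1(\gamma_j(0))\in U$, and by (a),
\begin{equation}\label{eq.slow}
d(\varphi_t(y),y)\leq|t|+6\delta\qquad(y\in M,\ t\in\R).
\end{equation}

Let $\sigma$ be a homeomorphism which preserves each $D_j$, is the identity outside these balls, and shrinks $K\cap D_j$ into the neighbourhood $\varphi_1^{-1}(U)$ of $\gamma_j(0)$. Then $\sigma$ moves points by at most $\delta$. Define
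\[
h=F^i\circ\varphi_{1-|i|/n}\circ\sigma\circ F^{-i}\quad\text{on }F^i(B),\qquad |i|\leq n,
\]
and let $h$ be the identity elsewhere. This is a homeomorphism with $h(K)\subset U$. So the open set $h^{-1}(U)$ meets every $\T$-orbit, and hence every $F$-orbit. Thus every orbit of $hFh^{-1}$ meets $U$.

It remains to prove the estimate. Suppose that $x\in F^i(B)$ with $-n\leq i<n$. Then $Fh(x)=F^{i+1}(y)$ and $hF(x)=F^{i+1}(\varphi_{\pm1/n}(y))$ for some $y$. By \eqref{eq.slow}, their distance is at most $7\delta$. Any other point $x$ lies in $F^n(B)$ or outside $\bigcup_{|i|\le n}F^i(B)$, and $F(x)$ then lies in $F^{-n}(B)$ or outside this union. So $h$ moves both $x$ and $F(x)$ by at most $\delta$, and the distance is at most $2\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.min}]
Give the homeomorphism group of $M$ the topology of uniform convergence of maps and their inverses, in which it is a Polish group. Let $\mathcal{A}$ be the closure of the conjugacy class of $F$. For a non-empty connected open set $U$, let $\mathcal{A}_U$ consist of those elements of $\mathcal{A}$ all of whose orbits meet $U$. By compactness of $M$, it is open in $\mathcal{A}$.

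For $h$ as in Lemma~\ref{lem.conj}, the map $hFh^{-1}$ is uniformly within $7\delta$ of $F$. Since $F$ is an isometry, the same is true of the inverses. So $F\in\overline{\mathcal{A}_U}$ for every $U$. As $g\mathcal{A}_{g^{-1}(U)}g^{-1}=\mathcal{A}_U$ for every homeomorphism $g$, it follows that $\mathcal{A}_U$ is dense in $\mathcal{A}$.

Letting $U$ range over a countable base, Baire's theorem shows that the minimal homeomorphisms are dense in $\mathcal{A}$. One that is close enough to $F$ is homotopic to $F$, and hence to $\beta$.
\end{proof}

\section{The range of the invariant when \texorpdfstring{$X$}{X} is a closed manifold}\label{sec.mfd}

The goal of this section is the following converse to Proposition~\ref{prop.Lef}.

\begin{theorem}\label{thm.mfd}
Let $A$ be a unital UCT Kirchberg algebra. The following are equivalent.
\begin{enumerate}
\item $A$ is stably isomorphic to $\OO(\Gamma(\V,\alpha))$ for a minimal homeomorphism $\alpha$ of a closed manifold $M$ of positive dimension and a vector bundle $\V$ of rank two over $M$.
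\item $K_0(A)$ and $K_1(A)$ are finite groups of the same odd order.
\end{enumerate}
In \textup{(1)} one may take $M$ to be connected and smooth.
\end{theorem}

The construction has three steps. We express the two groups as the cokernel and the kernel of one operator on a finite $\Z[x]$-module. We then realise this module using the exceptional orbits of a circle action. Finally we replace the resulting space by a closed manifold, changing its $K$-theory only at the prime $2$.

\subsection{A finite module}

\begin{lemma}\label{lem.module}
Let $p$ be an odd prime and let $n$ be the multiplicative order of $2$ modulo $p$. Let $P_0$ and $P_1$ be finite abelian $p$-groups of the same order. Then there are non-increasing, eventually zero sequences of integers $(a_j)_{j\geq0}$ and $(b_j)_{j\geq0}$, with $a_j\leq b_j$, such that the ideals
\[
I=\bigoplus_{j\geq0}p^{a_j}\Z\,x^j,\qquad J=\bigoplus_{j\geq0}p^{b_j}\Z\,x^j
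\]
of $\Z[x]$ have the following property: multiplication by $(2+x)^n-1$ on $I/J$ has cokernel $P_0$ and kernel $P_1$.
\end{lemma}

\begin{proof}
Write $P_0=\bigoplus_{i=1}^s\Z/p^{\lambda_i}$ and $P_1=\bigoplus_{i=1}^t\Z/p^{\mu_i}$, and let $q=p^\ell$ be their common order. Put $a_0=b_0=\ell$. Let $a_j$ drop by $\lambda_i$ at $j=iq$, for $1\leq i\leq s$. Let $b_j$ drop by $\mu_i$ at $j=(s+i)q$, for $1\leq i\leq t$. At all other indices the sequences do not change.

We have $I/J=\bigoplus_jS_j$, where $S_j=p^{a_j}\Z/p^{b_j}\Z$ and $S_0=0$. Consider multiplication by $x$ from $S_{j-1}$ to $S_j$. For $j=iq$ with $1\le i\leq s$, it is injective with cokernel $\Z/p^{\lambda_i}$. For $j=(s+i)q$ with $1\le i\le t$, it is surjective with kernel $\Z/p^{\mu_i}$. Otherwise it is bijective. So multiplication by $x$ on $I/J$ has cokernel $P_0$ and kernel $P_1$.

It remains to compare $x$ with $f=(2+x)^n-1$. Let $\Lambda=\Z_p[[x]]$, where $\Z_p$ denotes the $p$-adic integers. Both ideals contain $p^\ell$ and a power of $x$, so $I/J\cong I\Lambda/J\Lambda$. Write $f=f(0)+xw$. Then $p$ divides $f(0)$. Since $n$ divides $p-1$, the constant term $n2^{n-1}$ of $w$ is prime to $p$, and $w$ is a unit of $\Lambda$. Hence the substitution $x\mapsto f$ is an automorphism of $\Lambda$.

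From $f\equiv xw\pmod p$ we get $f^q\equiv x^qw^q\pmod{p^\ell}$. Each of $I\Lambda$ and $J\Lambda$ contains $p^\ell$ and is generated by elements of the form $p^cx^{iq}$. So the substitution maps each of them onto itself. The induced automorphism of the group $I/J$ intertwines multiplication by $x$ with multiplication by $f$.
\end{proof}

\subsection{Exceptional orbits}
Let $\mathscr{L}$ be the tautological line bundle over $\CP^k$ and put $x=[\mathscr{L}]-1$. Then $K^0(\CP^k)=\Z[x]/(x^{k+1})$. The $K$-groups of any space equipped with a map to $\CP^k$ are $\Z[x]$-modules. We identify both $K^0(\CP^k\times\T)$ and $K^1(\CP^k\times\T)$ with $\Z[x]/(x^{k+1})$.

Let $\mathbf{m}=(m_0,\dots,m_k)$ be a sequence of positive integers with $m_j\mid m_{j-1}$. Let $Y(\mathbf{m})$ be the image of
\begin{equation}\label{eq.Y}
\CP^k\times\T\to\CP^k\times\C^{k+1},\qquad([w],z)\mapsto\big([w],(|w_j|^2z^{m_j})_{j=0}^k\big),
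\end{equation}
where $w$ is a unit vector. The circle acts on $Y(\mathbf{m})$ through the variable $z$. Over $\CP^j\setminus\CP^{j-1}$, the map \eqref{eq.Y} divides the circle by its subgroup of order $m_j$.

\begin{lemma}\label{lem.Y}
Pulling back along \eqref{eq.Y} gives isomorphisms of $\Z[x]$-modules
\[
K^0(Y(\mathbf{m}))\cong\Z[x]/(x^{k+1}),\qquad K^1(Y(\mathbf{m}))\cong\bigoplus_{j=0}^km_j\Z\,x^j\subset\Z[x]/(x^{k+1}).
\]
\end{lemma}

\begin{proof}
Let $Y_j$ be the part of $Y(\mathbf{m})$ over $\CP^j$. Then $Y_j\setminus Y_{j-1}\cong\C^j\times\T$, and over this set the map \eqref{eq.Y} is $(v,z)\mapsto(v,z^{m_j})$. On the relative $K$-groups it therefore induces the identity of $\Z$ in degree $0$ and multiplication by $m_j$ in degree $1$.

The boundary maps of the pairs $(\CP^j\times\T,\CP^{j-1}\times\T)$ vanish. Since the maps on relative groups are injective, so do those of the pairs $(Y_j,Y_{j-1})$. By induction, the pullback is bijective on $K^0$, and it is injective on $K^1$ with image of index $m_0\cdots m_k$.

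The map $\CP^j\times\T\to Y_j$ factors through the self-map $([w],z)\mapsto([w],z^{m_j})$ of $\CP^j\times\T$, which is multiplication by $m_j$ on $K^1$. So in every element of the image, the coefficient of $x^j$ is divisible by $m_j$. Comparing indices completes the proof.
\end{proof}

\subsection{Passing to a closed manifold}
The double of a regular neighbourhood would contain a Poincar\'e dual copy of our module. To avoid this, we glue the boundary of the neighbourhood to itself by the element $-1\in\T$.

\begin{lemma}\label{lem.close}
Let $C$ be a finite cyclic group and let $E$ be an orthogonal representation of $\T\times C$ with $3\le\dim E<\infty$. Let $W\subset E$ be an invariant semialgebraic continuum on which all $\T$-stabilisers are finite of odd order. Let $\pi\colon W\to\CP^k$ be an invariant continuous map. Then there are
\begin{enumerate}
\item a closed connected smooth $(\T\times C)$-manifold $M$ of dimension $\dim E$, with no $\T$-fixed points;
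\item an equivariant map $\kappa\colon W\to M$ such that the kernel and the cokernel of $\kappa^*\colon K^*(M)\to K^*(W)$ are finite $2$-groups;
\item an invariant continuous map $\pi_M\colon M\to\CP^k$ with $\pi_M\circ\kappa=\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tau$ denote the action of $-1\in\T$. It has no fixed points in $W$, and hence none in some compact invariant neighbourhood $O$ of $W$. After shrinking $O$, the map $\pi$ extends to an invariant map on $O$. Indeed, embed $\CP^k$ in a Euclidean space, extend $\pi$ by Tietze's theorem, average over $\T\times C$, and compose with a neighbourhood retraction.

Let $\omega\colon E\to\R^l$ be an invariant polynomial map which separates orbits. The compact semialgebraic set $\omega(W)$ is the zero set of a semialgebraic $C^2$ function $g$ on $\R^l$, by \cite[C.22]{vdDM}. Then $\rho=(g\circ\omega)^2$ is an invariant semialgebraic $C^2$ function with zero set $W$. Like every semialgebraic $C^1$ function, it has only finitely many critical values.

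Let $\epsilon>0$ be smaller than all positive critical values of $\rho$ and all values of $\rho$ on $\partial O$. Then
\[
N=\{y\in O\mid\rho(y)\leq\epsilon\}
\]
is a compact invariant manifold with boundary. The gradient flow deformation retracts $N$ onto each smaller positive sublevel set, and these sets have intersection $W$. So $N$ is connected, and by continuity of $K$-theory, restriction gives $K^*(N)\cong K^*(W)$. Convolving $\rho$ with a radial mollifier keeps it invariant and changes $N$ only by a small isotopy supported near its boundary. We may therefore assume that $\rho$ is smooth.

The double $\{(y,s)\in O\times\R\mid\rho(y)+s^2=\epsilon\}$ of $N$ is a closed connected smooth manifold. Let $M$ be its quotient by the free involution $(y,s)\mapsto(\tau y,-s)$. The action of $\T\times C$ and the map $\pi$ descend to $M$, and $M$ has no $\T$-fixed points. Topologically, $M$ is obtained from $N$ by identifying $y$ with $\tau y$ for $y\in\partial N$. Let $\kappa$ be the composition $W\subset N\to M$.

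Consider the double cover $c\colon\partial N\to\partial N/\tau$ and its transfer $c_!$. Since $\tau$ is homotopic to the identity through the circle action, $c^*c_!=1+\tau^*=2$. Also $c_!c^*$ is multiplication by $c_!(1)$, which is $2$ plus a nilpotent class. So $c^*$ becomes an isomorphism after inverting $2$.

The map $(N,\partial N)\to(M,\partial N/\tau)$ is a relative homeomorphism. By the five lemma, $K^*(M)\to K^*(N)$ becomes an isomorphism after inverting $2$. Both groups are finitely generated, which proves (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.mfd}]
That (1) implies (2) follows from Propositions \ref{prop.div} and \ref{prop.Lef}.

Assume (2). For each prime $p$ dividing $|K_0(A)|$, apply Lemma~\ref{lem.module} to the $p$-primary parts of $K_0(A)$ and $K_1(A)$. Denote the resulting data by $n_p$, $a_j(p)$, $b_j(p)$, $I_p$ and $J_p$. Choose $k\geq1$ with $b_k(p)=0$ for all these primes. For $0\leq j\leq k$, put
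\[
m_j=\prod_pp^{a_j(p)},\qquad m_j^{(p)}=m_j\,p^{\,b_j(p)-a_j(p)}.
\]
Let $Y=Y(\mathbf{m})$. Since $m_j$ divides $m_j^{(p)}$, there is a natural quotient map $Y\to Y(\mathbf{m}^{(p)})$. Let $Z_p\supset Y$ be its mapping cylinder. By Lemma~\ref{lem.Y}, we have $K^1(Z_p,Y)=0$ and
\[
K^0(Z_p,Y)\cong\bigoplus_{j=0}^k\big(m_j\Z/m_j^{(p)}\Z\big)x^j\cong I_p/J_p
\]
as $\Z[x]$-modules. The last isomorphism is induced by the inclusions $m_j\Z\subset p^{a_j(p)}\Z$.

Let $W$ be obtained from $Y$ by attaching $n_p$ copies of $Z_p$ along $Y$, for each $p$. The circle acts on $W$ with finite stabilisers of odd order. Let $\beta$ be the homeomorphism which fixes $Y$ and, for each $p$, permutes the copies of $Z_p$ cyclically. It has finite order and commutes with the circle action. The projection $\pi\colon W\to\CP^k$ is invariant under both. By excision,
\begin{equation}\label{eq.rel}
K^0(W,Y)\cong\bigoplus_p(I_p/J_p)^{n_p},\qquad K^1(W,Y)=0.
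\end{equation}

To apply Lemma~\ref{lem.close}, we embed $W$ in a representation. Regard $\CP^k$ as the set of rank one projections in the space $\mathcal{H}$ of Hermitian matrices. Let $e,e^{(p)}\colon Y\to\C^{k+1}$ be the maps given by the second coordinate of \eqref{eq.Y} for $\mathbf{m}$ and $\mathbf{m}^{(p)}$. Put
\[
E=\mathcal{H}\oplus\C^{k+1}\oplus\bigoplus_p(\R\oplus\C^{k+1})^{n_p}.
\]
Send the point $(y,t)\in Y\times[0,1]$ of the $i$th copy of $Z_p$ to the vector with first entries $\pi(y)$ and $(1-t)e(y)$, with $(t,te^{(p)}(y))$ in the summand $(p,i)$, and with zeros elsewhere. This embeds $W$ as a finite union of polynomial images of semialgebraic sets, so the image is semialgebraic. The embedding is equivariant when $\T$ acts on the complex coordinates with the weights $m_j$ and $m_j^{(p)}$, and $\beta$ permutes the summands.

Let $M$, $\kappa$ and $\pi_M$ be given by Lemma~\ref{lem.close}. By Theorem~\ref{thm.min}, there is a minimal homeomorphism $\alpha$ of $M$ homotopic to $\beta$. Let $\V=\C\oplus\pi_M^*\mathscr{L}$. Then
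\[
\Phi=(2+x)\,\beta^*
\]
on $K^*(M)$, and the two factors commute. The same formula defines $\Phi$ on $K^*(W)$, $K^*(W,Y)$ and $K^*(Y)$, compatibly with $\kappa^*$ and with the exact sequence of the pair $(W,Y)$.

We apply Lemma~\ref{lem.snake} to both maps in
\[
K^*(M)\xrightarrow{\ \kappa^*\ }K^*(W)\longleftarrow K^*(W,Y).
\]
The kernel and the cokernel of $\kappa^*$ are finite $2$-groups and $x$ is nilpotent, so $\Phi$ is nilpotent on them. The kernel and the cokernel of the second map are $\Z[x]$-subquotients of $K^*(Y)$. There $\beta^*=\id$, so $1-\Phi=-(1+x)$ is invertible. Hence $1-\Phi$ has the same kernel and cokernel on $K^j(M)$ as on $K^j(W,Y)$.

By \eqref{eq.rel}, these groups vanish for $j=1$. For $j=0$, the operator $\Phi$ acts on $(I_p/J_p)^{n_p}$ as a cyclic shift followed by multiplication by $2+x$. So on this summand $1-\Phi$ has the same kernel and cokernel as $1-(2+x)^{n_p}$ has on $I_p/J_p$. By the choice of $I_p$ and $J_p$, and by \eqref{eq.P},
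\begin{align*}
K_0(\OO(\Gamma(\V,\alpha)))&\cong\coker\big(1-\Phi|_{K^0(M)}\big)\cong K_0(A),\\
K_1(\OO(\Gamma(\V,\alpha)))&\cong\ker\big(1-\Phi|_{K^0(M)}\big)\cong K_1(A).
\end{align*}
Theorems \ref{thm.source} and \ref{thm.KP} now give (1).
\end{proof}

\section{Applications}\label{sec.app}

We finish by locating some familiar algebras with respect to the class $\mathcal{C}$.

1. By Proposition~\ref{prop.div}, every purely infinite member of $\mathcal{C}$ absorbs $M_{p^\infty}$ for some prime $p$. So $\OO_\infty$ is not stably isomorphic to a member of $\mathcal{C}$. On the other hand, Corollary~\ref{cor.CAR} shows that $A\otimes M_{2^\infty}\in\mathcal{C}$ for every unital UCT Kirchberg algebra $A$.

2. Let $2\le n<\infty$. By Theorem~\ref{thm.conn}, the Cuntz algebra $\OO_n$ comes from a bundle of rank $r\geq2$ over a continuum if and only if $r-1$ divides $n-1$ and $r$ is prime to $n-1$. If $n\geq3$, then by Proposition~\ref{prop.Lef} it does not come from any bundle over a closed manifold.

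3. A simple purely infinite Cuntz--Krieger algebra $\OO_B$ is stably isomorphic to a member of $\mathcal{C}$ if and only if $\det(1-B)\neq0$. Indeed, if the determinant vanishes then $K_1(\OO_B)$ is a non-zero free abelian group, which Proposition~\ref{prop.div} rules out. Otherwise $K_1(\OO_B)=0$ and $K_0(\OO_B)$ is finite. Let $r-1$ be its exponent. Then $r$ acts as the identity on $K_0(\OO_B)$, and this group maps onto $\Z/(r-1)$. Theorem~\ref{thm.conn} applies to the corner given by any non-zero projection whose class maps to $1$.

4. The embedding condition in Theorem~\ref{thm.conn} cannot be avoided by changing the rank. The unital UCT Kirchberg algebra with $K_0=0$ and $K_1=\Z/2$ absorbs $M_{r^\infty}$ exactly when $r$ is odd, and embeds unitally into $\OO_r$ only when $r=2$. So it does not come from any bundle over a continuum.

\begin{thebibliography}{99}

\bibitem{AAFGJSV}
M.~S. Adamo, D.~E. Archey, M.~Forough, M.~C. Georgescu, J.~A Jeong, K.~R. Strung, and M.~G. Viola.
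\newblock $\mathrm{C}^*$-algebras associated to homeomorphisms twisted by vector bundles over finite dimensional spaces.
\newblock arXiv:2202.10311.

\bibitem{Blackadar}
B.~Blackadar.
\newblock {\em $K$-theory for operator algebras}.
\newblock Cambridge University Press, second edition, 1998.

\bibitem{Dadarlat}
M.~Dadarlat.
\newblock The $\mathrm{C}^*$-algebra of a vector bundle.
\newblock {\em J. Reine Angew. Math.}, 670:121--143, 2012.

\bibitem{DPS1}
R.~J. Deeley, I.~F. Putnam, and K.~R. Strung.
\newblock Constructing minimal homeomorphisms on point-like spaces and a dynamical presentation of the Jiang--Su algebra.
\newblock {\em J. Reine Angew. Math.}, 742:241--261, 2018.

\bibitem{DPS2}
R.~J. Deeley, I.~F. Putnam, and K.~R. Strung.
\newblock Minimal homeomorphisms and topological $K$-theory.
\newblock arXiv:2012.10950.

\bibitem{DPS3}
R.~J. Deeley, I.~F. Putnam, and K.~R. Strung.
\newblock Classifiable $\mathrm{C}^*$-algebras from minimal $\mathbb{Z}$-actions and their orbit-breaking subalgebras.
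\newblock arXiv:2012.10947.

\bibitem{vdDM}
L.~van den Dries and C.~Miller.
\newblock Geometric categories and o-minimal structures.
\newblock {\em Duke Math. J.}, 84(2):497--540, 1996.

\bibitem{ES}
S.~Evington and P.~Sibbel.
\newblock Principal groupoid models for stable UCT Kirchberg algebras.
\newblock arXiv:2605.30147.

\bibitem{FH}
A.~Fathi and M.~R. Herman.
\newblock Existence de diff\'eomorphismes minimaux.
\newblock {\em Ast\'erisque}, 49:37--59, 1977.

\bibitem{FJS}
M.~Forough, J.~A Jeong, and K.~R. Strung.
\newblock $\mathcal{Z}$-stability for $\mathrm{C}^*$-algebras of minimal line-bundle-twisted homeomorphisms with the small boundary property.
\newblock arXiv:2511.19387.

\bibitem{GW}
S.~Glasner and B.~Weiss.
\newblock On the construction of minimal skew products.
\newblock {\em Israel J. Math.}, 34(4):321--336, 1979.

\bibitem{GH}
W.~H. Gottschalk and G.~A. Hedlund.
\newblock {\em Topological dynamics}.
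\newblock American Mathematical Society, 1955.

\bibitem{Husemoller}
D.~Husemoller.
\newblock {\em Fibre bundles}.
\newblock Springer, third edition, 1994.

\bibitem{Katsura}
T.~Katsura.
\newblock A class of $\mathrm{C}^*$-algebras generalizing both graph algebras and homeomorphism $\mathrm{C}^*$-algebras IV, pure infiniteness.
\newblock {\em J. Funct. Anal.}, 254(5):1161--1187, 2008.

\bibitem{Kettner}
A.~Kettner.
\newblock Cuntz--Pimsner algebras of partial automorphisms twisted by vector bundles, I and II.
\newblock arXiv:2408.10047 and arXiv:2506.16630.

\bibitem{Liu}
X.-C. Liu.
\newblock Minimal sets for torus homeomorphisms with an irrational circle factor.
\newblock arXiv:2609.23972.

\bibitem{Phillips}
N.~C. Phillips.
\newblock A classification theorem for nuclear purely infinite simple $\mathrm{C}^*$-algebras.
\newblock {\em Doc. Math.}, 5:49--114, 2000.

\bibitem{Pimsner}
M.~V. Pimsner.
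\newblock A class of $\mathrm{C}^*$-algebras generalizing both Cuntz--Krieger algebras and crossed products by $\mathbb{Z}$.
\newblock In {\em Free probability theory}, volume 12 of {\em Fields Inst. Commun.}, pages 189--212. American Mathematical Society, 1997.

\bibitem{Rordam}
M.~R{\o}rdam.
\newblock Classification of nuclear, simple $\mathrm{C}^*$-algebras.
\newblock In volume 126 of {\em Encyclopaedia Math. Sci.}, pages 1--145. Springer, 2002.

\bibitem{Wilson}
F.~W. Wilson, Jr.
\newblock On the minimal sets of non-singular vector fields.
\newblock {\em Ann. of Math. (2)}, 84:529--536, 1966.

\bibitem{Ulam}
A solution of Ulam's Problem 115 on minimal homeomorphisms of Euclidean spaces.
\newblock Preprint, arXiv:2612.46580.

\end{thebibliography}
\end{document}
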